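# Estimating the quasi-information of a non-Gaussian mixed linear model under every design, at the minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang (2005) proved that the asymptotic covariance matrix of the REML estimator in a non-Gaussian mixed linear model can be estimated consistently, under several structural conditions on the design. We construct an explicit estimator that is consistent for every sequence of designs whose Gaussian information diverges. The random effects may be skewed, non-identically distributed, and dependent within blocks of bounded size. If $r$ is the order of the smallest eigenvalue of the information and $q>4$ moments are bounded, the relative error is $O_P(r^{-\min\{1/3,\,1-4/q\}})$. We prove that this rate is optimal over designs. We also show that Jiang's estimator is exactly zero for almost every design.

## 1. Introduction

Consider the mixed linear model

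$$y=X\beta+Z_1\alpha^{(1)}+\dots+Z_s\alpha^{(s)}+\alpha^{(0)}. \tag{1}$$

The vectors $\alpha^{(t)}$ are independent, and each has i.i.d. centered entries of variance $\sigma_t^2$. Even without normality, the REML estimator of the variances is asymptotically normal under regularity conditions [8]. Its asymptotic covariance is $\Sigma=\mathcal G^{-1}\mathcal I\mathcal G^{-1}$, where $\mathcal G$ is the Gaussian information and $\mathcal I$ is the covariance of the score, called the *quasi-information*. The matrix $\mathcal I$ involves the fourth cumulants of unobserved variables.

### Previous results

Jiang [9, Theorem 2] proved that his partially observed quasi-information matrix (POQUIM) gives consistent estimators of $\mathcal I$ and $\Sigma$. He gives no rate. His conditions are:

- (i) $\sigma_t^2>0$ and $0<\operatorname{Var}\{(\alpha^{(t)}_1)^2\}<\infty$.
- (ii) The rows of $X$ are bounded, and the rows of each $Z_t$ are bounded in $\ell_1$.
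- (iii) The Gaussian information is bounded above and below after scaling by a diagonal matrix $\operatorname{diag}(g_j)$, and $\lambda_{\min}(X'\operatorname{Cov}(y)^{-1}X)\to\infty$. That $g_j\to\infty$ is implicit; see [9, Remark 1].
- (iv) Two counting conditions hold for 4-tuples and 8-tuples of observations.
- (v) Two uniform continuity conditions hold.

To my knowledge this is still the most general result, and later work treats particular designs. Wu, Stute and Zhu [14] estimate higher moments for grouped data. Gao and Owen [6] estimate kurtoses for two unbalanced crossed factors and give conservative variances for moment estimators. Dao et al. [3] treat genome-wide association designs. Lyu, Sisson and Welsh [10] obtain consistent covariance estimators for the balanced two-way crossed model under $4+\delta$ moments.

For quadratic forms in regression with unrestricted error variances, Anatolyev and Sølvsten [1] give a variance estimator that is consistent under a leave-three-out rank condition. When that condition fails, their estimator is deliberately biased upward.

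### What is new

1. **No structural conditions.** Conditions (ii)–(v) are replaced by the single requirement $\lambda_{\min}(\mathcal G)\to\infty$, with no extra moments (Theorem 1). This requirement is already needed for REML to be consistent under normality.
2. **A larger model.** The effects need not be identically distributed. Correlated random intercepts and slopes are allowed, an extension raised in [9, Section 7].
3. **The minimax rate.** Theorem 1 gives a rate, and Theorem 2 shows that no estimator improves on it. Even with all moments finite, the exponent is $1/3$ and not $1/2$.
4. **A new estimator is necessary.** POQUIM is the zero matrix for Lebesgue-almost every $Z_1$ (Proposition 3).

The fourth cumulants themselves may not be estimable. The proof shows that the combinations of them that are hard to estimate contribute little to $\mathcal I$.

Several ingredients are classical. Cumulants are estimated by polynomials in residuals in [11, 12]. Inverting a Hadamard square is the idea behind Rao's estimator of heteroscedastic variances [13]; see also [5]. Rounding a preliminary estimator and the two-point lower bound are devices of Le Cam.

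## 2. Setting and results

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_F$ for the Frobenius norm of a matrix or tensor. For $Q$ positive definite and $\hat Q$ symmetric, put

$$\operatorname{err}(\hat Q,Q)=\|Q^{-1/2}\hat QQ^{-1/2}-I\|=\sup_{x\ne0}\frac{|x'(\hat Q-Q)x|}{x'Qx}.$$

This is invariant under a common congruence. Consistency in the sense of [9] means that $\operatorname{err}\to0$ in probability.

### 2.1 The model

Let $y=X\beta+Z\alpha\in\mathbb R^N$, where $Z$ is $N\times M$ of rank $N$. The errors are included in $\alpha$. The indices $1,\dots,M$ are partitioned into known blocks $J$ of size at most $b$, and $i\sim j$ means that $i$ and $j$ lie in the same block. The subvectors $\alpha_J$ are independent and centered, and

$$\operatorname{Cov}(\alpha)=\Lambda:=\Lambda_\phi,\qquad \Lambda_x=\sum_{t=0}^s x_tE_t .$$

The $E_t$ are known symmetric block-diagonal matrices with $\|E_t\|\le1$.

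We consider sequences of such models in which $s$ and $b$ are fixed and everything else may vary. Throughout we assume:

- **(A1)** $|\phi|\le C$ and $\Lambda\succeq cI$.
- **(A2)** $\operatorname{Var}(\alpha_J'B\alpha_J)\ge c\|B\|_F^2$ for every block $J$ and every symmetric $B$.
- **(A3)** The variables $|\alpha_J|^4$ are uniformly integrable.

The positive constants $c,C$ may change from line to line. They never depend on $X$, $Z$, $N$ or $M$.

Model (1) is the case $b=1$, $Z=[I,Z_1,\dots,Z_s]$, $\phi_t=\sigma_t^2$, with the $E_t$ coordinate projections. For that model, (A1)–(A3) follow from Jiang's condition (i).

Let the columns of $T$ be a basis of $\ker X'$. Put

$$U=(T'ZZ'T)^{-1/2}T'Z,\qquad Y=(T'ZZ'T)^{-1/2}T'y=U\alpha,\qquad V_x=U\Lambda_xU'.$$

Then $UU'=I$, and $\operatorname{Cov}(Y)=V_\phi$ has eigenvalues in $[c,C]$. Up to a constant, the restricted Gaussian log-likelihood is $\ell(\psi)=-\frac12(\log\det V_\psi+Y'V_\psi^{-1}Y)$. Define

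$$A_x(\psi)=\tfrac12U'V_\psi^{-1}V_xV_\psi^{-1}U,\qquad x'\mathcal G(\psi)z=\tfrac12\operatorname{tr}(V_\psi^{-1}V_xV_\psi^{-1}V_z).$$

The score $x'\nabla\ell(\phi)$ equals $\alpha'A_x(\phi)\alpha$ minus its mean. Let $\mathcal G=\mathcal G(\phi)$, $\mathcal I=\operatorname{Cov}\nabla\ell(\phi)$ and $\Sigma=\mathcal G^{-1}\mathcal I\mathcal G^{-1}$.

Let $\kappa_{ijkl}$ denote the fourth joint cumulants of $\alpha$. The usual variance formula for a quadratic form gives

$$x'\mathcal Ix=x'\mathcal Gx+K(A_x(\phi)),\qquad K(A)=\sum_{i\sim j\sim k\sim l}\kappa_{ijkl}A_{ik}A_{jl}. \tag{2}$$

The design enters our bounds only through the known number

$$r=\min_{|x|=1}\|V_x\|_F^2\asymp\lambda_{\min}(\mathcal G).$$

The condition $r\to\infty$ is needed to estimate $\phi$ at all. Indeed, for a minimizing $x$ and a small constant $c$, the Gaussian laws of $Y$ at $\phi$ and $\phi+cx$ have Kullback–Leibler divergence $O(r)$. If $r$ stays bounded, no estimator based on $Y$ is consistent at both points.

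Fix a basis $\Xi=[\xi_0,\dots,\xi_s]$ of $\mathbb R^{s+1}$ such that the matrices $V_{\xi_t}$ are Frobenius-orthonormal. Then

$$\|V_x\|_F=|\Xi^{-1}x|,\qquad \|\Xi\|=r^{-1/2}.$$

Let $\hat\phi$ be any consistent root of the REML equation $\nabla\ell=0$. Lemma 8 shows that, with probability tending to one, this root exists, is locally unique, and is found by Fisher scoring from an explicit starting point.

### 2.2 The estimator

For a vector $z$ and a symmetric matrix $\Omega$, the fourth Hermite (Wick) tensor is

$$H(z;\Omega)=z^{\otimes4}-6\operatorname{Sym}(\Omega\otimes zz')+3\operatorname{Sym}(\Omega\otimes\Omega). \tag{3}$$

Here $\operatorname{Sym}$ averages over the permutations of the four indices. Equivalently, $H$ is the fourth derivative at $t=0$ of $\exp(t'z-t'\Omega t/2)$. Fix a threshold $\epsilon\in(0,1]$.

**Step 1: positive semidefinite $A$.** Put $d_i^2=\sum_{j\sim i}(A^2)_{jj}$, which is constant on blocks. Delete the blocks with $d_i=0$; the corresponding rows and columns of $A$ vanish. On the set $\mathcal P=\{(i,j):i\sim j\}$ define the matrices

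$$\mathcal N_{ij,kl}=\frac{A_{ik}A_{jl}}{d_id_k},\qquad F=f(\mathcal N),\qquad f(x)=x^{-1}1\{x\ge\epsilon\}.$$

The matrix $\mathcal N$ is positive semidefinite, because it is a rescaled principal submatrix of $A\otimes A$. When $b=1$ it is the rescaled Hadamard square of $A$. Set

$$\hat K^+_\epsilon(A;\Omega)=\sum_{(t,u),(v,w)\in\mathcal P}\frac{F_{tu,vw}}{d_td_v}\,H_{tuvw}(A\alpha;A\Omega A). \tag{4}$$

**Step 2: symmetric $A$.** Write $A=A_+-A_-$ with $A_\pm$ the positive and negative parts, and set

$$\hat K_\epsilon(A;\Omega)=2\hat K_\epsilon^+(A_+;\Omega)+2\hat K_\epsilon^+(A_-;\Omega)-\hat K_\epsilon^+(A_++A_-;\Omega). \tag{5}$$

If $A=AU'U$, then $A_\pm\alpha=A_\pm U'Y$, so (5) can be computed from the data. This applies to every $A_x(\psi)$.

**Step 3.** Take $\epsilon=\min(1,r^{-1/3})$. Let $\bar\phi$ be a nearest point to $\hat\phi$ in the lattice $r^{-1/2}\mathbb Z^{s+1}$. Define the symmetric matrix $\hat{\mathcal K}$ by

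$$\xi_t'\hat{\mathcal K}\xi_u=\tfrac14\Big\{\hat K_\epsilon\big(A_{\xi_t+\xi_u}(\bar\phi);\Lambda_{\hat\phi}\big)-\hat K_\epsilon\big(A_{\xi_t-\xi_u}(\bar\phi);\Lambda_{\hat\phi}\big)\Big\}.$$

Our estimators are

$$\hat{\mathcal I}=\mathcal G(\hat\phi)+\hat{\mathcal K},\qquad \hat\Sigma=\mathcal G(\hat\phi)^{-1}\hat{\mathcal I}\,\mathcal G(\hat\phi)^{-1}.$$

They may be defined arbitrarily if a required root or inverse does not exist. Given $\hat\phi$, they require a bounded number of products and eigendecompositions of matrices of order at most $bM$.

### 2.3 Results

Put $\gamma(q)=\min\{1/3,\,1-4/q\}$.

**Theorem 1.** Assume (A1)–(A3) and $r\to\infty$.

**(a)** $\operatorname{err}(\hat{\mathcal I},\mathcal I)\to0$ and $\operatorname{err}(\hat\Sigma,\Sigma)\to0$ in probability.

**(b)** If $\max_JE|\alpha_J|^q\le C$ for some $q>4$, both errors are $O_P(r^{-\gamma(q)})$.

**(c)** For any nonrandom $(s+1)\times k$ matrices $\Gamma$ of fixed rank $k$,

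$$(\hat\phi-\phi)'\Gamma(\Gamma'\hat\Sigma\Gamma)^{-1}\Gamma'(\hat\phi-\phi)\Rightarrow\chi^2_k .$$

Since the sequence of designs is arbitrary, these statements hold uniformly over designs. Section 4.3 transfers (a) and (b) to the variance-ratio coordinates used in [9].

**Theorem 2.** Let $q>4$. There are $c>0$, a fixed $\phi$, a sequence of designs for model (1) with $s=1$ and $r\to\infty$, and for each design two laws $P_0,P_1$ with parameter $\phi$, such that the following holds. Both sequences of laws satisfy the hypotheses of Theorem 1(b), and every estimator $\check{\mathcal I}$ satisfies, for all large $r$,

$$\max_{i=0,1}P_i\big\{\operatorname{err}(\check{\mathcal I},\mathcal I(P_i))\ge c\,r^{-\gamma(q)}\big\}\ge\tfrac13 .$$

The same holds for $\Sigma$. For $q\ge6$, the distributions of the effects and errors can be taken fixed, symmetric and sub-Gaussian.

**Proposition 3.** In model (1) with $s\ge1$, fix $X,Z_2,\dots,Z_s$ and the dimensions of $Z_1$. For Lebesgue-almost every $Z_1$, POQUIM evaluated at any root of the REML equation is the zero matrix.

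## 3. Estimating the variance of one quadratic form

**Lemma 4.** Let $\mathbf i$ range over a set of index tuples of a fixed length at most four. Suppose each $W_{\mathbf i}$ is a product of centered square-integrable functions of $\alpha_J$, one for each block $J$ met by $\mathbf i$. Then

$$E\Big(\sum c_{\mathbf i}W_{\mathbf i}\Big)^2\le(4b)^4\,\max_{\mathbf i}EW_{\mathbf i}^2\,\sum c_{\mathbf i}^2 .$$

*Proof.* Terms that meet different sets of blocks are orthogonal. At most $(4b)^4$ tuples meet exactly a given set of blocks. Apply Cauchy–Schwarz within each such group. ∎

In particular, $\operatorname{Var}(\alpha'B\alpha)\le C\|B\|_F^2$ for every matrix $B$. For symmetric $A$, the same orthogonality gives

$$\operatorname{Var}(\alpha'A\alpha)=\sum_J\operatorname{Var}(\alpha_J'A_{JJ}\alpha_J)+2\sum_{J\ne J'}\operatorname{tr}(A_{JJ'}\Lambda_{J'J'}A_{J'J}\Lambda_{JJ}).$$

By (A1) and (A2), therefore,

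$$c\|A\|_F^2\le\operatorname{Var}(\alpha'A\alpha)\le C\|A\|_F^2. \tag{6}$$

Now let $A\succeq0$, with the notation of Step 1. We have $d_i^2\le b\|A\|^2$, and

$$\sum_id_i^2\le b\|A\|_F^2,\qquad\sum_id_i^4\le b^2\|A\|^2\|A\|_F^2. \tag{7}$$

Define the tensor

$$S_{ijkl}=\sum_{(t,u),(v,w)\in\mathcal P}\frac{F_{tu,vw}}{d_td_v}A_{ti}A_{uj}A_{vk}A_{wl}.$$

By (3) and (4), for every symmetric $\Omega$,

$$\hat K^+_\epsilon(A;\Omega)=\langle S,H(\alpha;\Omega)\rangle. \tag{8}$$

The matrix $\mathcal N$ is symmetric and commutes with the flip $(i,j)\mapsto(j,i)$ of $\mathcal P$. So the same is true of $F$, and

$$S_{ijkl}=S_{jilk}=S_{klij}=S_{lkji}. \tag{9}$$

The next lemma is the core of the argument. Part (a) controls the bias and part (b) the Gaussian part of the variance. Parts (c) and (d) control heavy tails and skewness. Write $S_{ijk\cdot}$ for the vector $(S_{ijkl})_l$.

**Lemma 5.** For every $A\succeq0$:

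**(a)** $|S_{ijkl}-A_{ik}A_{jl}|\le\epsilon d_i^2$ whenever $i\sim j\sim k\sim l$.

**(b)** $\|S\|_F^2\le\epsilon^{-1}\|A\|^2\|A\|_F^2$.

**(c)** $|S_{ijk\cdot}|\le\sqrt b\,d_i^2$ whenever $i\sim j\sim k$.

**(d)** $\big|\sum_{i\sim j\sim k}\mu_{ijk}S_{ijk\cdot}\big|\le b^3\|A\|\,\|A\|_F$ whenever all $|\mu_{ijk}|\le1$.

*Proof.* Let $B$ be the matrix with entries $B_{tu,ij}=A_{ti}A_{uj}/d_t$. Its rows are indexed by $\mathcal P$ and its columns by all pairs. Viewed as a matrix indexed by pairs, $S=B'FB$. For $(i,j)\in\mathcal P$, column $(i,j)$ of $B$ is $d_i$ times column $(i,j)$ of $\mathcal N$. Also, $\Pi=\mathcal NF$ is an orthogonal projection, so its rows and columns have length at most one.

(a) Here $S_{ijkl}=d_i^2(\mathcal NF\mathcal N)_{ij,kl}$ and $A_{ik}A_{jl}=d_i^2\mathcal N_{ij,kl}$. The claim follows from $\|\mathcal N-\mathcal NF\mathcal N\|\le\epsilon$.

(b) The matrix $\mathcal M=BB'$ has entries $(A^2)_{tv}(A^2)_{uw}/(d_td_v)$. Since $A^2\otimes A^2\preceq\|A\|^2A\otimes A$, we have $\mathcal M\preceq\|A\|^2\mathcal N$. By the definition of $d_t$,

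$$\operatorname{tr}\mathcal M=\sum_t(A^2)_{tt}\,d_t^{-2}\sum_{u\sim t}(A^2)_{uu}=\|A\|_F^2 .$$

Using $F\mathcal NF=F$ and $0\preceq F\preceq\epsilon^{-1}I$, we obtain

$$\|S\|_F^2=\operatorname{tr}(F\mathcal MF\mathcal M)\le\|A\|^2\operatorname{tr}(F\mathcal M)\le\epsilon^{-1}\|A\|^2\|A\|_F^2.$$

(c) For $i\sim j$,

$$S_{ijk\cdot}=d_i\sum_{v\sim w}\Pi_{ij,vw}\,A_{vk}\,\frac{A_{w\cdot}}{d_v}. \tag{10}$$

The row $A_{w\cdot}$ has length at most $d_w=d_v$. By Cauchy–Schwarz,

$$|S_{ijk\cdot}|\le d_i\Big(\sum_{v\sim w}A_{vk}^2\Big)^{1/2}\le\sqrt b\,d_id_k,$$

and $d_k=d_i$.

(d) By (10), the vector in question is $A\zeta$, where $\zeta_w=\sum_{v:\,v\sim w}\zeta_{vw}$ and

$$\zeta_{vw}=d_v^{-1}\sum_{i\sim j\sim k}\mu_{ijk}\,d_i\,\Pi_{ij,vw}A_{vk}.$$

Cauchy–Schwarz gives

$$\zeta_{vw}^2\le d_v^{-2}\Big(b\sum_{i\sim j}d_i^2\Pi_{ij,vw}^2\Big)\Big(b^2\sum_kA_{vk}^2\Big)\le b^3\sum_{i\sim j}d_i^2\Pi_{ij,vw}^2 .$$

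Summing over $(v,w)\in\mathcal P$ gives

$$|\zeta|^2\le b\sum_{v\sim w}\zeta_{vw}^2\le b^4\sum_{i\sim j}d_i^2\le b^6\|A\|_F^2 .$$

Finally, $|A\zeta|\le\|A\||\zeta|$. ∎

For $\tau\ge1$ put

$$m_4(\tau)=\max_JE|\alpha_J|^41\{|\alpha_J|>\tau\},\qquad m_8(\tau)=1+\max_JE|\alpha_J|^81\{|\alpha_J|\le\tau\}.$$

**Proposition 6.** For every symmetric $A$, every $\epsilon\in(0,1]$ and every $\tau\ge1$,

$$E|\hat K_\epsilon(A;\Lambda)-K(A)|\le C\Big[\{\epsilon+m_4(\tau)\}\|A\|_F^2+\{\epsilon^{-1/2}+m_8(\tau)^{1/2}\}\|A\|\|A\|_F\Big].$$

*Proof.* Since $K$ is a quadratic form in $A$, we have $K(A)=2K(A_+)+2K(A_-)-K(A_++A_-)$. The operator and Frobenius norms of these three matrices are at most those of $A$. By (5), we may therefore assume $A\succeq0$ and use (8).

The generating function $\exp(t'\alpha-t'\Lambda t/2)$ factorizes over blocks. Hence $H_{ijkl}(\alpha;\Lambda)$ is a product of Hermite polynomials, one for each block met by $(i,j,k,l)$. Within a block $J$:

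- The polynomials of orders one and two are $\alpha_i$ and $\alpha_i\alpha_j-\Lambda_{ij}$. They are centered and have bounded second moments.
- The polynomials of orders three and four have means $\mu_{ijk}=E\alpha_i\alpha_j\alpha_k$ and $\kappa_{ijkl}$ respectively. They are bounded in absolute value by $C(1+|\alpha_J|^4)$.

Split each polynomial of order three or four according to whether $|\alpha_J|\le\tau$, and center the two pieces. The polynomial becomes its mean plus $\eta^\flat+\eta^\sharp$, where both terms are centered and

$$E(\eta^\flat)^2\le Cm_8(\tau),\qquad E|\eta^\sharp|\le Cm_4(\tau).$$

Now split the sum (8) according to how the four indices fall into blocks.

*No three indices in one block.* By Lemmas 4 and 5(b), this part has $L^2$ norm at most $C\|S\|_F\le C\epsilon^{-1/2}\|A\|\|A\|_F$.

*All four indices in one block.* The mean of this part is $\sum S_{ijkl}\kappa_{ijkl}$. By Lemma 5(a) and (7), it differs from $K(A)$ by at most $C\epsilon\|A\|_F^2$. Lemma 5(c) gives $|S_{ijkl}|\le\sqrt b\,d_i^2$. So the $\eta^\sharp$ terms have total $L^1$ norm at most $Cm_4(\tau)\|A\|_F^2$. By Lemma 4 and (7), the sum of the $\eta^\flat$ terms has $L^2$ norm at most $Cm_8(\tau)^{1/2}\|A\|\|A\|_F$.

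*Exactly three indices in one block.* By (9), this part equals

$$4\sum_{i\sim j\sim k}\big(\mu_{ijk}+\eta^\flat_{ijk}+\eta^\sharp_{ijk}\big)\sum_{l\not\sim i}S_{ijkl}\alpha_l .$$

The inner sum is independent of the block of $i$, and by Lemma 5(c) its $L^2$ norm is at most $Cd_i^2$. Thus the $\eta^\sharp$ terms contribute at most $Cm_4(\tau)\|A\|_F^2$ in $L^1$. By Lemma 4, Lemma 5(c) and (7), the $\eta^\flat$ terms contribute at most $Cm_8(\tau)^{1/2}\|A\|\|A\|_F$ in $L^2$.

The $\mu$ terms form a linear function of $\alpha$. Its coefficient vector is $4\sum_{i\sim j\sim k}\mu_{ijk}S_{ijk\cdot}$, minus the omitted terms with $l\sim i$. The omitted terms form a vector whose $l$th entry is at most $Cd_l^2$ in absolute value. By Lemma 5(d) and (7), the linear function has $L^2$ norm at most $C\|A\|\|A\|_F$.

Adding these bounds proves the proposition. ∎

Next we bound the effect of estimating $\Lambda$.

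**Lemma 7.** If $A$ is symmetric and $A=AU'U$, then for every $\Delta>0$,

$$E\sup_{\|V_h\|_F\le\Delta}\big|\hat K_\epsilon(A;\Lambda_{\phi+h})-\hat K_\epsilon(A;\Lambda)\big|\le C(\Delta+\Delta^2)\,\epsilon^{-1/2}\|A\|\|A\|_F.$$

*Proof.* As before, we may assume $A\succeq0$. Put $D=U'V_hU$, so that $A\Lambda_hA=ADA$. By (3), (4) and (8), the difference equals

$$-6\langle\operatorname{Sym}S,\;D\otimes(\alpha\alpha'-\Lambda)\rangle+3\langle\operatorname{Sym}S,\;D\otimes D\rangle .$$

The second term is at most $3\Delta^2\|S\|_F$ in absolute value.

For the first term, write $D=\sum_t a_tD_t$, where $D_t=U'V_{\xi_t}U$ has Frobenius norm one and $|a|\le\Delta$. Each $\langle\operatorname{Sym}S,D_t\otimes(\alpha\alpha'-\Lambda)\rangle$ is a centered quadratic form that does not depend on $h$. Its matrix has Frobenius norm at most $\|S\|_F$. Apply (6) and Lemma 5(b). ∎

## 4. Proof of Theorem 1

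Choose a constant $c_0>0$ so small that $V_\psi$ has eigenvalues in $[c,C]$ whenever $|\psi-\phi|\le c_0$. Note that $\|V_x\|\le C|x|\le Cr^{-1/2}\|V_x\|_F$. For such $\psi$ it follows that

$$\begin{gathered}\|A_x(\psi)\|_F\asymp\|V_x\|_F,\qquad\|A_x(\psi)\|\le Cr^{-1/2}\|V_x\|_F,\\ \|A_x(\psi)-A_x(\phi)\|_F\le C|\psi-\phi|\,\|V_x\|_F .\end{gathered} \tag{11}$$

Put $\tilde{\mathcal G}(h)=\Xi'\mathcal G(\phi+h)\Xi$ and $\tilde{\mathcal I}=\Xi'\mathcal I\Xi$. On $|h|\le c_0$, the matrix $\tilde{\mathcal G}(h)$ has eigenvalues in $[c,C]$ and is $C$-Lipschitz in $h$. By (6) and (11), $\tilde{\mathcal I}$ also has eigenvalues in $[c,C]$.

### 4.1 The REML root

For model (1), results like the next two lemmas are due to Jiang [8]; see also de Jong [4]. We include proofs that cover the present setting.

**Lemma 8.** If $c_0$ is small enough, then with probability tending to one the REML equation has exactly one root $\hat\phi$ within distance $c_0$ of $\phi$. This root is the limit of Fisher scoring started at $\phi^*=\sum_t(Y'V_{\xi_t}Y)\xi_t$. Moreover,

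$$\Xi^{-1}(\hat\phi-\phi)=\tilde{\mathcal G}(0)^{-1}\Xi'\nabla\ell(\phi)+O_P(r^{-1/2})=O_P(1). \tag{12}$$

*Proof.* Define $R(h)\in\mathbb R^{s+1}$ by

$$R_t(h)=\tfrac12\operatorname{tr}\{V_{\phi+h}^{-1}V_{\xi_t}V_{\phi+h}^{-1}(YY'-V_\phi)\}.$$

Then $\Xi'\nabla\ell(\phi+h)=R(h)-\Xi'\mathcal G(\phi+h)h$. In the variable $h=\psi-\phi$, the scoring map $\psi\mapsto\psi+\mathcal G(\psi)^{-1}\nabla\ell(\psi)$ is therefore

$$h\longmapsto\Xi\,\tilde{\mathcal G}(h)^{-1}R(h). \tag{13}$$

Expand $V_{\phi+h}^{-1}$ in a Neumann series about $V_\phi$. This gives

$$R_t(h)=\sum_{m\ge0}\ \sum_{t_1,\dots,t_m}h_{t_1}\cdots h_{t_m}\,\zeta_{t;t_1\dots t_m}.$$

Each $\zeta$ is a centered quadratic form in $Y$. Its matrix is a sum of $m+1$ products. Each product contains $V_{\xi_t}$ once, together with $2m+2$ factors of bounded operator norm. Hence $E|\zeta_{t;t_1\dots t_m}|\le C^{m+1}$.

For small $c_0$, summing the series and its derivative shows that the supremum and the Lipschitz constant of $R$ on $|h|\le c_0$ have bounded expectations. Since $\|\Xi\|=r^{-1/2}$, the map (13) has supremum and Lipschitz constant $O_P(r^{-1/2})$ on this ball.

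With probability tending to one, (13) is therefore a contraction of the ball into itself. Its fixed point $\hat h$ is the unique root there, and $|\hat h|=O_P(r^{-1/2})$. The Lipschitz bounds, applied to $\Xi^{-1}\hat h=\tilde{\mathcal G}(\hat h)^{-1}R(\hat h)$, give (12).

Finally, $E\phi^*=\phi$, and $\Xi^{-1}(\phi^*-\phi)=O_P(1)$ by (6). So $\phi^*$ lies in the ball with probability tending to one. ∎

**Lemma 9.** If $A$ is symmetric and $\|A\|/\|A\|_F\to0$, then $\alpha'A\alpha$, centered and standardized, converges in law to $N(0,1)$.

*Proof.* Normalize $\|A\|_F=1$ and put $\delta=\|A\|$. By (6), the variance lies in $[c,C]$.

Let $\alpha^\tau_J$ be $\alpha_J1\{|\alpha_J|\le\tau\}$ minus its mean. The two quadratic forms differ by $(\alpha-\alpha^\tau)'A(\alpha+\alpha^\tau)$. By Lemma 4, this has variance at most $Cm_4(\tau)^{1/2}$, which is uniformly small for large $\tau$. So it suffices to treat uniformly bounded $\alpha_J$, with the variance of the form bounded below.

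Order the blocks, and let $L$ be the strictly block-lower-triangular part of $A$. Put $q_J=\alpha_J'A_{JJ}\alpha_J-E\alpha_J'A_{JJ}\alpha_J$ and $d_J^2=\sum_{j\in J}(A^2)_{jj}$. The centered form is the sum of the martingale differences

$$D_J=q_J+2\alpha_J'(L\alpha)_J .$$

They satisfy $\sum ED_J^4\le C\sum d_J^4\le C\delta^2\to0$.

The sum of their conditional variances is a constant plus $4\nu'L\alpha+4\alpha'L'\operatorname{Cov}(\alpha)L\alpha$, where $\nu_J=Eq_J\alpha_J$ and $|\nu|\le C$. Since $\|L\|_F\le1$, this sum has variance at most $C\|L\|^2$.

It remains to show that $\|L\|\to0$. For an integer $k$, cut the blocks into at most $k+1$ consecutive groups, each with $\sum d_J^2\le1/k+b\delta^2$. The within-group part of $L$ has norm at most $(1/k+b\delta^2)^{1/2}$. The rest of $L$ is a sum of at most $k$ rectangular submatrices of $A$, so it has norm at most $k\delta$. As $k$ is arbitrary, $\|L\|\to0$.

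The martingale central limit theorem [7, Corollary 3.1] now applies. ∎

### 4.2 Conclusion of the proof

Put

$$\delta_r=r^{-1/3}+\inf_{\tau\ge1}\big\{m_4(\tau)+(m_8(\tau)/r)^{1/2}\big\}.$$

Taking $\tau=r^{1/16}$ and using (A3) shows that $\delta_r\to0$. If the $q$th moments are bounded and $4<q\le6$, then $m_4(\tau)\le C\tau^{4-q}$ and $m_8(\tau)\le C\tau^{8-q}$. Taking $\tau=r^{1/q}$ gives $\delta_r=O(r^{-\gamma(q)})$. For $q>6$, use the case $q=6$. So for (a) and (b) it suffices to show that both errors are $O_P(\delta_r)$.

Fix $x=\xi_t\pm\xi_u$, so that $\|V_x\|_F\le2$. Fix $\Delta>0$, and let

$$\mathcal E_\Delta=\{\|V_{\hat\phi-\phi}\|_F\le\Delta\}.$$

On this event, $\bar\phi$ belongs to the set $\Psi$ of lattice points within distance $(\Delta+\sqrt{s+1})r^{-1/2}$ of $\phi$. The set $\Psi$ is nonrandom, and its cardinality is bounded in terms of $\Delta$ and $s$.

For each $\psi\in\Psi$, apply Proposition 6 and Lemma 7 to the nonrandom matrix $A_x(\psi)$. By (11) and $\epsilon=r^{-1/3}$,

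$$\epsilon\|A_x(\psi)\|_F^2+\epsilon^{-1/2}\|A_x(\psi)\|\|A_x(\psi)\|_F\le Cr^{-1/3}.$$

Also, $|K(A)-K(B)|\le C\|A-B\|_F\|A+B\|_F$. So (11) gives $|K(A_x(\psi))-K(A_x(\phi))|\le C_\Delta r^{-1/2}$. Summing over $\Psi$, we obtain for large $r$

$$E\Big[1_{\mathcal E_\Delta}\big|\hat K_\epsilon(A_x(\bar\phi);\Lambda_{\hat\phi})-K(A_x(\phi))\big|\Big]\le C_\Delta\,\delta_r .$$

By (12), $\limsup P(\mathcal E_\Delta^c)$ can be made arbitrarily small by taking $\Delta$ large. The difference inside the expectation is therefore $O_P(\delta_r)$.

We also have $\tilde{\mathcal G}(\hat\phi-\phi)-\tilde{\mathcal G}(0)=O_P(r^{-1/2})$. Polarizing (2) now yields

$$\Xi'\hat{\mathcal I}\,\Xi-\tilde{\mathcal I}=O_P(\delta_r).$$

Since $\tilde{\mathcal I}$ has eigenvalues in $[c,C]$, this gives $\operatorname{err}(\hat{\mathcal I},\mathcal I)=O_P(\delta_r)$.

Next, let

$$\tilde\Sigma=\Xi^{-1}\Sigma(\Xi')^{-1}=\tilde{\mathcal G}(0)^{-1}\tilde{\mathcal I}\,\tilde{\mathcal G}(0)^{-1}.$$

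Each of the three factors has eigenvalues in $[c,C]$ and is estimated with error $O_P(\delta_r)$. Hence $\operatorname{err}(\hat\Sigma,\Sigma)=O_P(\delta_r)$. This proves (a) and (b).

For (c), put $\zeta=\tilde\Sigma^{-1/2}\Xi^{-1}(\hat\phi-\phi)$. For a unit vector $z$, (12) gives $z'\zeta=x'\nabla\ell(\phi)+o_P(1)$ for a nonrandom $x$ with $x'\mathcal Ix=1$. By (11) and Lemma 9, $\zeta\Rightarrow N(0,I)$.

The Wald statistic formed with $\Sigma$ is the squared length of a nonrandom rank-$k$ orthogonal projection of $\zeta$. Passing to subsequences along which the projections converge shows that it tends to $\chi^2_k$. By (a), replacing $\Sigma$ by $\hat\Sigma$ multiplies the statistic by $1+o_P(1)$. ∎

### 4.3 Jiang's coordinates

Jiang uses $\theta=(\phi_0,\phi_1/\phi_0,\dots,\phi_s/\phi_0)$. Let $D=\partial\phi/\partial\theta'$. Its columns are $D_0=\phi/\phi_0$ and $D_j=\phi_0e_j$ for $j\ge1$. The targets become $D'\mathcal ID$ and $D^{-1}\Sigma(D')^{-1}$. We estimate them by substituting $\hat D=D(\hat\phi)$, $\hat{\mathcal I}$ and $\hat\Sigma$.

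**Corollary.** Under Jiang's condition (i) and the first half of his condition (iii), these estimators satisfy (a) and (b) of Theorem 1.

*Proof.* The conditions give (A1)–(A3), $r\to\infty$, and $\|V_{Dx}\|_F^2\asymp\sum_jg_j^2x_j^2$. By (12) and $\|V_\phi\|_F\ge\sqrt r\,|\phi|$, each column satisfies

$$\|V_{\hat D_j-D_j}\|_F=O_P(r^{-1/2})\|V_{D_j}\|_F=O_P(r^{-1/2})\,g_j .$$

Thus $\|V_{(\hat D-D)x}\|_F\le O_P(r^{-1/2})\|V_{Dx}\|_F$ uniformly in $x$. Equivalently, $\Xi^{-1}\hat DD^{-1}\Xi=I+O_P(r^{-1/2})$. By congruence invariance, using $\hat D$ in place of $D$ changes each relative error by $O_P(r^{-1/2})$. ∎

## 5. Proof of Theorem 2

The main construction mixes $d^2$ random effects into $d$ observations. Their kurtosis changes the quasi-information by a relative amount of order $1/d$. It changes the law of those observations by only $O(d^{-2})$ in $\chi^2$ divergence.

**Lemma 10.** There are absolute constants $\rho\in(0,1/4)$ and $C_1$ with the following property. For each $d\ge2$ there is a $d\times d^2$ matrix $W$, with $WW'=I$ and columns of squared length $1/d$, such that

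$$\chi^2\Big(\operatorname{Law}\big(\sqrt\rho\,W\omega+\sqrt{1-\rho}\,g\big)\ \Big\|\ N(0,I_d)\Big)\le C_1d^{-2}.$$

Here $\omega$ has independent uniform $\pm1$ entries, and $g\sim N(0,I_d)$ is independent of $\omega$.

*Proof.* **Choice of $W$.** Let $W=d^{-1/2}[O_1,\dots,O_d]$, where the $O_i$ are orthogonal matrices, and call its columns $v_l$. If the $O_i$ are independent and Haar distributed, then

$$E\sum_{k,l}(v_k'v_l)^4=d^{-2}+d^3(d-1)\,d^{-4}\,\frac3{d(d+2)}\le4d^{-2}.$$

Fix a realization with $\sum_{k,l}(v_k'v_l)^4\le4d^{-2}$.

**A formula for $\chi^2$.** Let $\mathsf Y=\sqrt\rho\,W\omega+\sqrt{1-\rho}\,g$. For $t\in\mathbb C^d$, with $t'$ the transpose without conjugation, put

$$\Phi(t)=Ee^{t'\mathsf Y-t't/2}=\prod_l\varphi(w_l),\qquad\varphi(z)=e^{-z^2/2}\cosh z,\quad w_l=\sqrt\rho\,v_l't .$$

Then $\Phi(t)=\sum_\nu t^\nu E\,\mathrm{He}_\nu(\mathsf Y)/\nu!$, where the $\mathrm{He}_\nu$ are the standard multivariate Hermite polynomials. The density of $\mathsf Y$ relative to $N(0,I_d)$ is bounded. Parseval's identity therefore gives

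$$\chi^2=\sum_{\nu\ne0}\frac{\{E\,\mathrm{He}_\nu(\mathsf Y)\}^2}{\nu!}.$$

From now on let $t$ be a standard complex Gaussian vector, with $E|t_i|^2=1$. The monomials $t^\nu$ are orthogonal with squared norms $\nu!$, as in the Bargmann transform [2]. Hence

$$\chi^2=E|\Phi(t)-1|^2 .$$

Each $w_l$ is complex Gaussian with $E|w_l|^2=\rho/d$.

**A fourth moment bound.** For $|z|\le1$ we have $\log\varphi(z)=-z^4/12+O(|z|^6)$. For all $z$ we have $|\varphi(z)|\le e^{|z|^2}$. So there is an absolute constant $C_0\ge1$ such that

$$|\Phi(t)|\le e^{C_0\Theta(t)^2},\qquad\Theta(t)^2=\sum_l\min(|w_l|^2,|w_l|)^2 .$$

The function $x\mapsto\min(x^2,x)$ is 2-Lipschitz on $[0,\infty)$, and $WW'=I$. Thus $\Theta$ is $2\sqrt\rho$-Lipschitz in $t$. Also, $E\Theta^2\le\sum_lE|w_l|^4=2\rho^2\le1$. Gaussian concentration gives

$$P(\Theta>1+u)\le e^{-u^2/(4\rho)}.$$

With $\rho=1/(32C_0)$, it follows that $E|\Phi|^4\le Ee^{4C_0\Theta^2}\le C$.

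**The main estimate.** Let $\mathcal E=\{\max_l|w_l|\le1\}$, so that $P(\mathcal E^c)\le d^2e^{-d/\rho}$. On $\mathcal E$ we have $\Phi=e^{Q}$, where

$$Q=-\tfrac1{12}\sum_lw_l^4+O\Big(\sum_l|w_l|^6\Big).$$

By the choice of $W$,

$$E\Big|\sum_lw_l^4\Big|^2=24\rho^4\sum_{k,l}(v_k'v_l)^4\le Cd^{-2}.$$

By Gaussian hypercontractivity, the $L^4$ norm of a polynomial of degree four is at most an absolute constant times its $L^2$ norm. Moreover, $\|\sum_l|w_l|^6\|_{L^4}\le Cd^2d^{-3}$. Thus $\|Q1_{\mathcal E}\|_{L^4}\le C/d$.

Using $|e^Q-1|\le|Q|\max(1,|e^Q|)$, Cauchy–Schwarz and $E|\Phi|^4\le C$, we conclude that

$$E|\Phi-1|^2\le C\|Q1_{\mathcal E}\|_{L^4}^2+C\,P(\mathcal E^c)^{1/2}\le C_1d^{-2}.\qquad∎$$

**The designs.** Fix $\eta>0$ with $e^{C_1\eta}-1\le4/9$. Let $m=\lfloor\eta d^2\rfloor$ and $N=2md$. Take no fixed effects, and set

$$Z_1=\begin{pmatrix}I_m\otimes W\\0\end{pmatrix},\qquad(\sigma_0^2,\sigma_1^2)=(1-2\rho,\,2\rho),$$

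where the zero block has $md$ rows. Then $V_x=\operatorname{diag}\big(\tfrac{x_0+x_1}2I_{md},\,x_0I_{md}\big)$. Hence $r\asymp N\asymp d^3$.

Let $y^{(1)}$ be the first half of $y$. The score for $\sigma_1^2$ is $(|y^{(1)}|^2-md)/2$. Let $\kappa_0$ and $\kappa_1$ be the fourth cumulants of the errors and of the effects. Since $\sum_l|v_l|^4=1$, the variance of this score is

$$\mathcal I_{11}=\frac{md}2\Big(1+\frac{\kappa_0}2+\frac{\kappa_1}{2d}\Big). \tag{14}$$

Under $P_0$, all effects and errors are Gaussian.

**The case $q\ge6$.** Under $P_1$, keep the errors Gaussian. Let each effect be $\sqrt\rho$ times the sum of a uniform sign and an independent standard normal variable. Then (A1)–(A3) hold, all moments are finite, and $\kappa_1=-2\rho^2$. By (14), the relative change in $\mathcal I_{11}$ is $\rho^2/d\asymp r^{-1/3}$.

Under $P_1$, the vector $y^{(1)}$ consists of $m$ independent copies of the vector in Lemma 10. The second half of $y$ is independent of $y^{(1)}$ and has the same law under $P_0$ and $P_1$. Therefore

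$$\chi^2(P_1\|P_0)\le(1+C_1d^{-2})^m-1\le4/9 .$$

The total variation distance is at most $\frac12\sqrt{\chi^2}\le1/3$.

**The case $4<q<6$.** Put $p=1/(6N)$. Under $P_1$, keep the effects Gaussian. Let each error divided by $\sigma_0$ have the law

$$(1-p)\,N(0,v)+p\operatorname{Unif}\{\pm p^{-1/q}\},\qquad v=\frac{1-p^{1-2/q}}{1-p}.$$

This law has variance one, a bounded $q$th moment, and fourth cumulant $p^{1-4/q}(1+o(1))$. So the hypotheses of Theorem 1(b) hold. By (14), the relative change in $\mathcal I_{11}$ is of order $r^{-(1-4/q)}$.

The probability that any error uses the second mixture component is at most $Np=1/6$. The Kullback–Leibler divergence between $N(0,vI_N)$ and $N(0,I_N)$ is $O(Np^{2-4/q})=o(1)$. So the total variation distance between $P_0$ and $P_1$ is at most $1/3$ for large $d$.

**Conclusion.** In both cases $\mathcal I_{11}(P_1)=(1\pm\delta)\mathcal I_{11}(P_0)$, where $\delta\asymp r^{-\gamma(q)}$ and $\delta\le1$. The two events

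$$\{\operatorname{err}(\check{\mathcal I},\mathcal I(P_i))<\delta/3\},\qquad i=0,1,$$

are therefore disjoint. Their probabilities, under $P_0$ and $P_1$ respectively, sum to at most $1+1/3$. So one of them is at most $2/3$, which proves the claim for $\mathcal I$.

The matrix $\mathcal G$ is the same under both laws, and $\operatorname{err}(\check\Sigma,\Sigma)=\operatorname{err}(\mathcal G\check\Sigma\mathcal G,\mathcal I)$. This proves the claim for $\Sigma$. ∎

## 6. Proof of Proposition 3

We recall the definition of POQUIM from [9, Section 2.1]. Write $\Omega=\operatorname{Cov}(y)$ and $u=y-X\beta$. The REML scores are $u'B_ju-\operatorname{tr}(B_j\Omega)$, where the $B_j$ are symmetric and $B_jX=0$.

With $Z_0=I$, quadruples $\mathbf i=(i_1,\dots,i_4)$ are grouped into classes according to the value of the vector

$$\Big(\sum_l(Z_t)_{i_1l}(Z_t)_{i_2l}(Z_t)_{i_3l}(Z_t)_{i_4l}\Big)_{0\le t\le s}.$$

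If this vector is nonzero, $c_{jk}(\mathbf i)$ is the average of $(B_j)_{i_1i_2}(B_k)_{i_3i_4}$ over the class of $\mathbf i$. Otherwise $c_{jk}(\mathbf i)=0$. With hats denoting fitted values, entry $(j,k)$ of POQUIM is

$$\sum_{\mathbf i}\hat c_{jk}(\mathbf i)\,\hat u_{i_1}\hat u_{i_2}\hat u_{i_3}\hat u_{i_4}+2\operatorname{tr}(\hat B_j\hat\Omega\hat B_k\hat\Omega)-3\sum_{\mathbf i}\hat c_{jk}(\mathbf i)\,\hat\Omega_{i_1i_3}\hat\Omega_{i_2i_4}. \tag{15}$$

The $t=1$ coordinates attached to different multisets $\{i_1,\dots,i_4\}$ are distinct nonzero polynomials in the entries of $Z_1$. For almost every $Z_1$, their values are therefore distinct and nonzero. The classes are then exactly the permutation orbits, so $\hat c_{jk}=\operatorname{Sym}(\hat B_j\otimes\hat B_k)$.

In that case the quantity subtracted in (15) equals

$$\operatorname{tr}(\hat B_j\hat\Omega)\operatorname{tr}(\hat B_k\hat\Omega)+2\operatorname{tr}(\hat B_j\hat\Omega\hat B_k\hat\Omega).$$

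So (15) reduces to

$$(\hat u'\hat B_j\hat u)(\hat u'\hat B_k\hat u)-\operatorname{tr}(\hat B_j\hat\Omega)\operatorname{tr}(\hat B_k\hat\Omega),$$

which vanishes by the REML equations. ∎

The number $r$ is continuous in $Z_1$. Thus every sequence of designs with $r\to\infty$ has arbitrarily small perturbations for which POQUIM is inconsistent, while Theorem 1 still applies.

## 7. Scope

As in Jiang's theorem, the results concern REML inference for a fixed number of covariance parameters in the interior of the parameter space. The rate is optimal in the worst case over designs; particular designs can admit faster rates.
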